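\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\gen}{{\rm gen}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Singularities of Two-Loop Feynman Integrals\\ with Any Number of Legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the singularities of two-loop Feynman integrals, planar and non-planar, with any number of propagators, independent masses and an off-shell leg at each vertex. They consist of the solutions of the ordinary Landau equations, Gram determinants, discriminants of pencils of quadratic forms, and one further family of pinches at infinity. The list is proved to be complete. For very general dimension and propagator powers, every entry is proved to be a branch locus of the integral itself. Some second-type singularities on the list are independent of the masses and yet are not Gram determinants. We also obtain the number of master integrals in closed form. The proof compactifies the parametric integral to a family of quadrics over a plane. For special kinematics, including massless particles and four-dimensional momenta, it gives an exact formula for the number of master integrals and an explicit locus containing every point where this number drops.
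\end{abstract}

\section{Introduction}

The branch points of a Feynman integral enter its dispersion relations, its differential equations and every ansatz for its value. It is therefore useful to locate them without performing the integration. The Landau equations \cite{Landau} give candidates at finite loop momenta. Further singularities, of the second type, arise when some or all of the loop momenta are infinite \cite{FLNP}. Beyond one loop it is difficult to show that a list of candidates is complete, and also to show that each candidate really occurs.

Pathak and Sreekantan \cite{PS} treat both kinds of singularity together, by compactifying momentum space as in \cite{HT} and asking when the propagators are in non-general position. They study the bubble, triangle, box and sunset, and find some singularities of the double box. They leave the two-loop analysis incomplete. The present state of the problem is as follows.
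\begin{itemize}
\item \emph{A criterion.} The number of master integrals is an Euler characteristic \cite{LP,BBKP}. The locus where it drops is called the Euler discriminant \cite{FMT,TW}. Matsubara-Heo \cite{MH} proved that, for generic exponents, this is exactly where the integral over some contour is singular.
\item \emph{Solved cases.} The singularities are known for one-loop graphs \cite{DHPT,FMT} and banana graphs \cite{MHT}. Berghoff and Panzer \cite{BP} analysed the two-loop parachute graph. It has a component that the principal Landau determinant misses \cite{FMT}.
\item \emph{Algorithms.} Other graphs are treated one at a time by computer \cite{MT,FMT,HPT,CCG,SOFIA}. The recent method of Chestnov, Crisanti and Giroux \cite{Lev} reaches non-planar two-loop graphs with six massless legs, with completeness subject to diagnostic tests.
\end{itemize}
Stawinski and Sturmfels \cite{SS} announce a two-loop count of critical points for generic propagators. Propagators coming from a graph are not generic in their sense. We know of no earlier complete list of singularities, or closed count of master integrals, for arbitrary two-loop graphs.

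In this paper we give both, for all two-loop graphs with unrestricted masses and external momenta (Theorem \ref{thm:main}). Theorem \ref{thm:special} then constrains every specialisation of the kinematics. The method has three steps.
\begin{itemize}
\item A two-loop graph consists of three chains of propagators. Fixing the sum of the Feynman parameters on each chain turns the second Symanzik polynomial into a quadric. Compactification gives a family of quadrics over a projective plane.
\item The Euler characteristic depends only on the plane curves along which these quadrics, and their sections at infinity, have odd corank.
\item These curves normally meet the conic $U=0$ in three fixed points, where they have a simple local form. This allows us to find all their degenerations in codimension one.
\end{itemize}
Combining the propagators of a chain is an old device \cite{GvdB}. Quadric fibrations were used by Doran, Harder, Pichon-Pharabod and Vanhove \cite{DHPV} to study the motives of two-loop graphs.

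Section \ref{sec:pre} sets up the integral and its compactification. Section \ref{sec:one} treats the factorised sectors, and Section \ref{sec:two} proves the main theorem. Section \ref{sec:special} deals with special kinematics. Sections \ref{sec:sun} and \ref{sec:db} work out examples, and Section \ref{sec:sum} discusses what remains open. The appendix relates the Euler characteristic to the branching of the integral.

\section{Preliminaries}\label{sec:pre}

\subsection{Landau analysis}

A one-particle irreducible two-loop graph either factorises into one-loop graphs or consists of three chains joining two vertices. We consider the second case. Let the chains have $N_1,N_2,N_3\geq1$ edges, with $N$ edges in all. In Euclidean signature an edge $e$ of chain $i$ has the propagator
\[
(k_i-y_e)^2+m_e^2,\qquad k_1+k_2+k_3=0 ,
\]
where the $y_e$ are combinations of external momenta. Throughout, $(i,j,l)$ is a permutation of $(1,2,3)$. Our kinematic variables are
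\[
z=(G,M),\qquad G_{ef}=y_e\cdot y_f,\qquad M_e=y_e^2+m_e^2 .
\]
They range over the vector space $K$ of all complex symmetric matrices $G$ and all complex vectors $M$. This description is redundant, since the loop momenta can be shifted. The integral depends on $z$ through a linear surjection onto the usual space of squared masses and Mandelstam invariants, for a graph with an off-shell leg at every vertex.

We regard $M$ as a linear form and $G$ as a bilinear form on $\C^N$, and write $G(x)=G(x,x)$. Let $\sigma(x)$ be the sum of the coordinates of $x$. Split the vector of Schwinger parameters by chains, $\alpha=\alpha_{(1)}+\alpha_{(2)}+\alpha_{(3)}$, and put $A_i=\sigma(\alpha_{(i)})$. Up to a constant, Gaussian integration over the loop momenta gives
\begin{align}
I(z)&=\int_{\R_+^N}U^{-D/2}e^{-F/U}\prod_e\alpha_e^{\nu_e-1}d\alpha_e,\label{eq:I}\\
U&=A_1A_2+A_1A_3+A_2A_3,\qquad
F=U\,M(\alpha)-\sum_{i=1}^3A_i\,G(\alpha_{(j)}-\alpha_{(l)}).\label{eq:F}
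\end{align}
We write $F_z$ when the dependence on $z$ matters. The number of master integrals, in the sense of \cite{BBKP}, is
\[
r(z)=(-1)^{N-1}\chi\Big(\PP^{N-1}\setminus\{UF\textstyle\prod_e\alpha_e=0\}\Big).
\]
Let $r^\gen$ be its generic value. One has $r(z)\le r^\gen$, and the Euler discriminant
\[
\nabla=\{z\in K: r(z)<r^\gen\}
\]
is closed \cite{FMT,TW} and of pure codimension one \cite{MH}.

A \emph{sector} is a subset $S=S_1\sqcup S_2\sqcup S_3$ of the edges, the other $\alpha_e$ being set to zero. Inclusion and exclusion gives
\begin{equation}\label{eq:sectors}
r(z)=\sum_S r_S(z),\qquad r_S(z)=(-1)^{|S|-1}\chi\big(\PP(\C^S)\setminus\{UF=0\}\big).
\end{equation}
Sectors contained in one chain have $U\equiv0$ and do not contribute. We call $S$ \emph{proper} if it meets all three chains. For non-empty $S_i$ we put
\[
n_i=|S_i|,\qquad d_i=n_i-1,\qquad V_i=\C^{S_i},\qquad E_i=\{x\in V_i:\sigma(x)=0\}.
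\]
Thus $\dim E_i=d_i$, and $G|_{E_i}$ is the Gram form of the external momenta entering along chain $i$ of the sector.

The following proposition is proved in Appendix \ref{app}. ``Very general'' means outside a countable union of proper analytic subsets.

\begin{proposition}\label{prop:F}
\emph{(a)} At the generic point of any irreducible hypersurface in $K$, each $r_S$ is at most its generic value $r_S^\gen$.

\emph{(b)} For very general $(\nu,D)$, the function $I$ continues analytically along every path in $K\setminus\nabla$, and its branches span a space of dimension $r^\gen$. Around each component of $\nabla$, some branch of $I$ has a non-zero discontinuity.
\end{proposition}

Part (a) excludes cancellations between sectors. Part (b) replaces the unspecified contour in \cite{MH} by the Feynman contour.

\subsection{Compactification}

Let $S$ be proper, and put $n=|S|$ and $E=E_1\oplus E_2\oplus E_3$. The map $\alpha\mapsto A=(A_1:A_2:A_3)$ makes $\PP(\C^S)\setminus\{U=0\}$ a bundle of affine spaces over $\PP^2\setminus\{U=0\}$. We compactify the fibre over $A$ to $\PP(W_A)$, where
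\[
W_A=\{(\xi,h):\ \xi=\xi_1+\xi_2+\xi_3,\ \ \xi_i\in V_i,\ \ \sigma(\xi_i)=hA_i\}.
\]
The hyperplane at infinity $h=0$ is $\PP(E)$. On the fibre, $F$ homogenises to the quadratic form
\begin{equation}\label{eq:q}
q_A(\xi,h)=U\,h\,M(\xi)-\Phi(A,\xi),\qquad \Phi(A,\xi)=\sum_iA_i\,G(\xi_j-\xi_l).
\end{equation}
As coordinates on $W_A$ we use $h$ and $\zeta_i=\xi_i-hA_ie_i\in E_i$, where $e_i$ is a fixed basis vector of $V_i$.

When $A_1A_2A_3\ne0$, the substitution $x_i=\xi_i/A_i$ identifies $W_A$ with
\[
W=\{x=x_1+x_2+x_3:\ \sigma(x_1)=\sigma(x_2)=\sigma(x_3)\},
\]
the common value being $h$. Expanding \eqref{eq:q}, we find
\begin{equation}\label{eq:web}
q_A=A_1A_2A_3\Big(Q_0-\sum_i s_iQ_i\Big),\qquad s_i=\frac{U}{A_jA_l},
\end{equation}
where
\[
Q_0=G(x),\qquad Q_i=G(x_i)-\sigma(x_i)M(x_i).
\]
Here $Q_0$ is the Gram form of all the external momenta of the sector. The form $Q_i$ on $V_i$ is the one-loop Cayley form, with entries $-\frac12[(y_e-y_f)^2+m_e^2+m_f^2]$.

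We thus have two families of quadrics, which we treat in parallel:
\begin{itemize}
\item the \emph{full family} $q_A$, to which we attach the integers $a_i=n_i$;
\item the \emph{family at infinity} $q_A|_E$, to which we attach $a_i=d_i$. For this family $W$ is replaced by $E$ and all forms are restricted to $E$.
\end{itemize}
A superscript $\infty$ marks the second family when the two must be distinguished. For a quadratic form $q$, let $o(q)\in\{0,1\}$ be the parity of its corank. For each family define
\[
\omega(z)=\chi\{A\in\PP^2:\ U\neq0,\ o(q_A)=1\}.
\]
We write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false.

\begin{proposition}\label{prop:exact}
For every proper sector and every $z\in K$,
\begin{equation}\label{eq:exact}
r_S(z)=1-\omega(z)-\omega^\infty(z).
\end{equation}
If $d_3=0$, then $\omega^\infty(z)=[d_1+d_2\text{ odd}]$ for all $z$.
\end{proposition}

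\begin{proof}
The complement of a projective quadric of rank $\rho$ is doubly covered by $\{q=1\}$, which has the homotopy type of $S^{\rho-1}$. Its Euler characteristic is therefore $[\rho\text{ odd}]$. Since $\dim W_A=n-2$ and $\dim E=n-3$, the part of the affine fibre where $F\ne0$ has Euler characteristic
\[
(-1)^{n-1}\big(1-o(q_A)-o(q_A|_E)\big).
\]
The base $\PP^2\setminus\{U=0\}$ has Euler characteristic $1$, and \eqref{eq:exact} follows.

If $d_3=0$, then on $E$
\[
\Phi=(A_2+A_3)G(\xi_1)-2A_3G(\xi_1,\xi_2)+(A_1+A_3)G(\xi_2).
\]
Let $t\in\C^*$ multiply $(A_2+A_3,\,A_1+A_3,\,A_3)$ by $(t^2,t^{-2},1)$. This preserves the corank of $\Phi$ and the polynomial $U=(A_2+A_3)(A_1+A_3)-A_3^2$. The Euler characteristic can therefore be computed on the fixed points. The only fixed point off the conic is $A_2+A_3=A_1+A_3=0$, and there $\Phi$ has even rank.
\end{proof}

\subsection{Non-general position}

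For either family, let $Z=\{q_A=0\}$ be the total space of the quadrics. A pinch of the compactified integral corresponds to a singular point of $Z$. The next lemma compares these points with the singular points of the curve $\det q_A=0$. We write $\mu$ for Milnor numbers.

\begin{lemma}\label{lem:local}
Let $q$ be a holomorphic family of quadratic forms on $\C^m$ over an open subset of $\C^2$. Suppose that $Z$ has finitely many singular points. Then $f=\det q$ is reduced, and at each point $p$ of the curve $f=0$,
\begin{equation}\label{eq:local}
o(q_p)=1-\mu_p(f)+\sum_{x\in Z\text{ over }p}\mu_x(Z).
\end{equation}
\end{lemma}

\begin{proof}
A point $(p,[v])$ is singular on $Z$ exactly when $v\in\ker q_p$ and both partial derivatives of $q$ vanish at $v$. Along a submanifold on which the rank is constant, the tangential derivatives of $q$ vanish on the kernel. This excludes $f\equiv0$.

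Suppose that $f$ vanishes doubly along a curve, and take a general point of it. The normal derivative of $q$ has a null vector in the kernel. For corank at least two this is automatic, and for corank one it is the condition $df=0$. So $Z$ is singular over the whole curve, a contradiction.

At a smooth point of $f=0$ the corank is one and $Z$ is smooth, so \eqref{eq:local} holds. In general, work over a small closed ball about $p$. Its boundary is transverse to the curve, and hence to the projection of $Z$. Summing over the fibres as in the previous proof gives
\begin{equation}\label{eq:chiZ}
\chi(Z)=\text{const}+(-1)^{m-1}\chi\{o(q)=1\},
\end{equation}
with a constant depending only on $m$. The curve is a cone over a union of circles, so the last Euler characteristic is $o(q_p)$.

Now add a small generic constant form to $q$. By Sard's theorem the new family is transverse to the rank strata. Its corank is then at most one, and its total space is smooth. Its odd locus is a smoothing of $f=0$, with Euler characteristic $1-\mu_p(f)$. Smoothing the $m$-dimensional hypersurface $Z$ changes $\chi(Z)$ by $(-1)^m\sum\mu_x(Z)$. Comparing the two instances of \eqref{eq:chiZ} gives \eqref{eq:local}.
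\end{proof}

\section{Products of one-loop integrals}\label{sec:one}

Suppose that $S_3$ is empty and $S_1,S_2$ are not. Then $U=A_1A_2$ and $F/U=f_1+f_2$, with $f_i=-Q_i(\alpha_{(i)})/A_i$. By homogeneity, the variety in \eqref{eq:sectors} is $\{f_1+f_2=1\}$. We project it to the value of $f_1$. The fibres over $0$ and $1$ carry a free $\C^*$-action and contribute nothing. The other fibres are isomorphic to $\{f_1=1\}\times\{f_2=1\}$, and $\chi(\C\setminus\{0,1\})=-1$. Each factor is the complement of an affine quadric. Hence, for all $z$,
\begin{equation}\label{eq:prod}
r_S(z)=\prod_{i=1,2}\big(1-o(Q_i|_{V_i})-o(G|_{E_i})\big).
\end{equation}
The generic value is $1$. Each of the forms $Q_i|_{V_i}$ and $G|_{E_i}$ ranges over all symmetric matrices, so its determinant defines an irreducible hypersurface with generic corank one. The hypersurfaces on which some factorised sector drops are therefore exactly
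\begin{equation}\label{eq:oneloop}
\det Q_i|_{V_i}=0,\qquad \det G|_{E_i}=0 .
\end{equation}

\section{The general two-loop integral}\label{sec:two}

\subsection{The list of singularities}

For either family of a proper sector, define
\[
c_i=\max(0,a_i-a_j-a_l),\qquad b_i=a_i-c_i .
\]
At most one $c_i$ is positive. The letters $a,b,c,d$ without an index denote sums over $i$. Put
\begin{align}
\pi_i(\tau)&=\tau^{-c_i}\det(Q_0-Q_i+\tau Q_i),\label{eq:pi}\\
\kappa(a_1,a_2,a_3)&=\lambda(b_1,b_2,b_3)+[c\text{ odd}],\nonumber
\end{align}
where $\lambda(b_1,b_2,b_3)=2\sum b_i^2-b^2$ is the K\"all\'en function. We shall see that $\pi_i$ is a polynomial of generic degree $b_i$. We write $\Disc\pi_i$ for its discriminant in that degree, taken to be $1$ if $b_i\le1$.

\begin{theorem}\label{thm:main}
For any $N_1,N_2,N_3\ge1$, the locus $\nabla$ is the union, over all proper sectors $S$, of the following sets.
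\begin{enumerate}
\item[(i)] The one-loop Landau loci $\det Q_i|_{V_i}=0$.
\item[(ii)] The two-loop Landau locus $\Lambda_S$. This is the closure of the set of $z$ for which $F|_{\C^S}$ has a critical point with $U\ne0$.
\item[(iii)] The Gram loci, where $G$ is degenerate on $E_i$, on $E_i\oplus E_j$, on $E$ or on $W$.
\item[(iv)] The loci $\Disc\pi_i=0$ of the full family.
\item[(v)] The loci $\Disc\pi_i^\infty=0$ of the family at infinity.
\item[(vi)] The locus $\Lambda_S^\infty$, for sectors with all $n_i\geq2$ and at least two $n_i\ge3$. This is the closure of the set of $z$ for which $\Phi$, as a function on $\C^3\times E$, has a critical point with $U\neq0$ and all $\xi_i\ne0$.
\end{enumerate}
The loci in (ii) and (vi) are irreducible hypersurfaces. The generic number of master integrals is given by
\begin{align}
r_S^\gen&=1-\kappa(n_1,n_2,n_3)-\kappa(n_1-1,n_2-1,n_3-1),\label{eq:count}\\
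r^\gen&=\sum_{i<j}(2^{N_i}-1)(2^{N_j}-1)+\sum_{S\text{ proper}}r_S^\gen .\label{eq:total}
\end{align}
\end{theorem}

By Proposition \ref{prop:F}(b), this list is exactly the branch locus of \eqref{eq:I} for very general $(\nu,D)$. The loci (ii) are the Landau discriminants of \cite{MT}, where their irreducibility was shown. The loci (iii), (v) and (vi) do not involve the masses.

The proof occupies the rest of this section.

\subsection{The pencils}

Let $L_i=\{A_j+A_l=0,\ U\ne0\}$. It is a line with one point removed, so $L_i\cong\C$. We state the next lemma for $i=1$. The form
\begin{equation}\label{eq:R}
R=Q_0-Q_1=2G(x_1,x_2+x_3)+G(x_2+x_3)+hM(x_1)
\end{equation}
vanishes on $E_1$. It therefore induces a map $B:E_1\to(W/E_1)^*$. In both families,
\[
\dim E_1-\dim W/E_1=a_1-a_2-a_3,\qquad \dim\overline W=a_1,
\]
where $\overline W=W/(E_2\oplus E_3)$. The space $\overline W$ is $V_1$ for the full family and $E_1$ for the family at infinity.

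\begin{lemma}\label{lem:pencil}
\emph{(a)} $\pi_1$ is a polynomial of degree at most $b_1$. Up to a non-zero constant, its coefficient of $\tau^{b_1}$ is
\begin{equation}\label{eq:lead}
\det Q_1|_{\overline W}\;\det G|_{E_2\oplus E_3}.
\end{equation}
For generic $z$ it has $b_1$ simple roots.

\emph{(b)} Let $c_1=0$. For $z$ outside a set of codimension two, $\ker B$ contains no $\zeta\ne0$ with $G(\zeta)=0$.

\emph{(c)} Let $c_1>0$ and $a_2,a_3\geq1$. For $z$ outside a set of codimension two, $q_A$ has corank $c_1$ at every point of $L_1$, and $\tau=0$ is not a multiple root of $\pi_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $R$ ranges over all forms on $W$ that vanish on $E_1$, and it does not involve $G|_{V_1}$. Hence $Q_1$ ranges independently over all forms on $\overline W$.

(a) The corank of $R$ is at least $c_1$, and generically equal to $c_1$. So the determinant in \eqref{eq:pi} is divisible by $\tau^{c_1}$. For generic $z$, a Schur complement writes it as $\det G|_{E_2\oplus E_3}\det(\overline R+\tau Q_1)$, where $\overline R$ is a form of corank $c_1$ on $\overline W$. This gives \eqref{eq:lead}. The roots of $\pi_1$ are simple when $Q_1$ is a generic diagonal form in a basis that diagonalises $\overline R$.

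(b) For each point of $\PP(E_1)$, the equations impose $\dim W/E_1+1\geq d_1+1$ independent linear conditions on $z$. The space $\PP(E_1)$ has dimension $d_1-1$.

(c) On $L_1$ take $A=(A_1,1,-1)$, $x_2=\xi_2$ and $x_3=-\xi_3$. The terms of \eqref{eq:q} containing $\xi_1$ are $-2G(\xi_1,x_2+x_3)-hM(\xi_1)$. So $q_A$ vanishes on $E_1$ and induces the map $-B$. This map is surjective outside a set of codimension $c_1+1\geq2$. In that case $q_A$ and $R$ both have kernel $\ker B$, of dimension $c_1$.

We may also assume that $G|_{E_2\oplus E_3}$ has corank at most one. Fix such an $R$. Choose a complement $W'\supset E_2\oplus E_3$ of $\ker B$ in $W$. The restriction $R'=R|_{W'}$ is non-degenerate. Let $X$ be the restriction of $Q_1$ to $\ker B$, and let $Y:\ker B\to W'^*$ be its off-diagonal block. Then
\[
\pi_1(\tau)=\big(\det R'+O(\tau)\big)\det\big(X-\tau\,Y^TR'^{-1}Y+O(\tau^2)\big).
\]
Here $X$ is arbitrary, and $Y$ is an arbitrary map into the annihilator of $E_2\oplus E_3$ in $W'^*$. This annihilator has dimension $a_2+a_3\ge2$. On it, $R'^{-1}$ has the same corank as $R'$ has on $E_2\oplus E_3$, so it is not zero.

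A multiple root at $0$ requires either that $X$ have corank at least two, or that $\ker X=\C v$ with $R'^{-1}(Yv)=0$. Both conditions have codimension at least two.
\end{proof}

\subsection{The singular points of $Z$}

Let $K^\circ\subset K$ be the set where $G|_{E_i}$ is non-degenerate for every $i$ and every sector. For a given family, let $\Omega$ be $\PP^2\setminus\{U=0\}$, with $L_i$ removed if $c_i>0$.

We first record the case $d_3=0$ of (v). Write $G_{ij}$ for the blocks of $G$ on $E_1\oplus E_2$, and suppose $d_1\le d_2$. Then $\pi_3^\infty$ is constant in $\tau$, and
\begin{equation}\label{eq:angles}
\pi_1^\infty=\pi_2^\infty=\det G_{22}\,\det(\tau G_{11}-G_{12}G_{22}^{-1}G_{21}).
\end{equation}
A root of a symmetric pencil is multiple exactly when the kernel contains a null vector of the derivative of the pencil. Thus on $K^\circ$, $\tau$ is a multiple root of \eqref{eq:angles} exactly when some $\xi_1\neq0$ satisfies
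\begin{equation}\label{eq:null}
G_{12}G_{22}^{-1}G_{21}\xi_1=\tau G_{11}\xi_1,\qquad G(\xi_1)=0 .
\end{equation}

\begin{lemma}\label{lem:sing}
\emph{(a)} Consider a family with all $a_i\ge1$. For $z\in K^\circ$ outside a set of codimension two, $Z$ has finitely many singular points over $\Omega$. If it has any, then $z$ lies on one of the loci (ii), (iii), (v), (vi) of some sector.

\emph{(b)} The loci (ii) and (vi) are irreducible hypersurfaces. At their generic points $Z$, respectively $Z^\infty$, is singular over $\Omega$.

\emph{(c)} Let $d_3=0$, and let $H$ be a component of the discriminant of \eqref{eq:angles} that is not a Gram locus. At the generic point of $H$, the total space $Z$ of the full family is singular over $\Omega$.
\end{lemma}

\begin{proof}
(a) Consider the pairs formed by $z\in K^\circ$ and a singular point of $Z$ over $\Omega$. We divide them into four cases. In the first three we show that the pairs form a set of dimension at most $\dim K-1$. Its fibres over $K$ are then finite outside codimension two. The fourth case occurs only in codimension two.

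\emph{Case 1: $h\ne0$.} The point is a critical point $\alpha$ of $F$. The derivative $\partial(F/U)/\partial\alpha_e$ is $M_e$ plus terms in $G$. So for fixed $\alpha\in\PP^{n-1}$ we have $n$ independent linear conditions on $z$. Allowing all $z\in K$ and all $\alpha$ with $U\neq0$, the pairs form a vector bundle over an irreducible base, of total dimension $\dim K-1$. Its image is dense in $\Lambda_S$.

In the remaining cases $h=0$, and $(A,\xi)$ is a critical point of $\Phi$. Let $\Pi$ be the span of the differences $\xi_j-\xi_l$. The critical point equations are
\begin{equation}\label{eq:crit}
G|_\Pi=0,\qquad G(\eta_i,E_i)=0,\qquad \eta_i=A_j(\xi_i-\xi_l)+A_l(\xi_i-\xi_j).
\end{equation}
If at least two $\xi_i$ are non-zero, then $\Pi$ is a plane. Since $U\neq0$, the $\eta_i$ are then non-zero and span $\Pi$. In the full family there is one more equation,
\begin{equation}\label{eq:dh}
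\partial_hq_A=U\,M(\xi)+(\text{terms in }G)=0 .
\end{equation}
It is independent of \eqref{eq:crit}, because it involves $M$.

\emph{Case 2: all $\xi_i\neq0$.} Extend each $\xi_i$ to a basis of $E_i$. Then \eqref{eq:crit} consists of three conditions $G|_\Pi=0$, two conditions $G(\Pi,\xi_1)=0$, and one condition for each of the other $d-3$ basis vectors. These $d+2$ conditions are independent, and $(A,[\xi])$ has $d+1$ parameters. For the family at infinity we again get a vector bundle over an irreducible base, of total dimension $\dim K-1$. For the full family the dimension is $\dim K-2$, so this case can be discarded.

If at least two $d_i$ exceed $1$, then $z\in\Lambda_S^\infty$. Otherwise we may take $d_2=d_3=1$. The vector $\eta_1$ is orthogonal to $E_1$ and to $\Pi$, hence also to $\xi_2$ and $\xi_3$. It lies in the kernel of $G|_E$, so $z$ is on a Gram locus.

\emph{Case 3: $\xi_3=0$ and $\xi_1,\xi_2\ne0$.} Now \eqref{eq:crit} gives $3+(d-2)$ independent conditions, and $(A,[\xi])$ has $d+1-d_3$ parameters. The pairs have dimension $\dim K-d_3$ for the family at infinity, where $d_3\geq1$ by assumption. They have dimension $\dim K-d_3-1$ for the full family. The equations include
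\begin{equation}\label{eq:two}
(A_2+A_3)G_{11}\xi_1=A_3G_{12}\xi_2,\qquad (A_1+A_3)G_{22}\xi_2=A_3G_{21}\xi_1 .
\end{equation}
On $K^\circ$ they force $A_3\neq0$. We may assume $d_1\le d_2$. Then \eqref{eq:null} holds with $\tau=(A_1+A_3)(A_2+A_3)/A_3^2$. So $z$ lies on the locus (v) of a sector in which $S_3$ is reduced to one edge.

\emph{Case 4: only $\xi_1\neq0$.} The equations give $G(\xi_1)=0$ and $(A_2+A_3)G_{11}\xi_1=0$, so $A\in L_1$. As $A\in\Omega$, we have $c_1=0$. The vector $\xi_1$ lies in $\ker q_A$, and hence in $\ker B$ by the computation on $L_1$ in the previous proof. Lemma \ref{lem:pencil}(b) confines $z$ to codimension two.

(b) The vector bundles of Cases 1 and 2 are irreducible of dimension $\dim K-1$, and their parts over $\Omega$ are dense. It suffices to find in each one an isolated point of a fibre over $K$.

For $n_i=1$ we have $F=U\sum m_i^2A_i+p^2A_1A_2A_3$. When $m_i=1$ and $p^2=-9$, this curve has an ordinary node at $A=(1:1:1)$.

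For $(d_1,d_2,d_3)=(2,2,1)$, take a basis $e,u_1,u_2,v_1,v_2$ of $E$ whose only non-zero products are $G(e)=G(u_1,v_1)=G(u_2,v_2)=1$. Let
\[
E_1=\langle e+u_1,\ v_1+2v_2\rangle,\qquad E_2=\langle e+u_2,\ 2v_1+v_2\rangle,\qquad E_3=\langle e\rangle .
\]
Give $\xi_i$ the coordinates $(1+X_i,Y_i)$ in these bases for $i=1,2$. Put $\xi_3=e$ and $A=(1+t_1,1+t_2,1)$. Up to cubic terms,
\[
\Phi=X_1^2+X_2^2+(X_1-X_2)^2+4(X_1-X_2)(Y_1-Y_2)+2t_1Y_2+2t_2Y_1 .
\]
This quadratic form is non-degenerate.

For larger sectors, enlarge the $E_i$ in these two examples by orthonormal vectors, orthogonal to the previous ones, on which $M$ vanishes. Each new vector adds a non-zero multiple of the square of its coordinate. The critical point remains non-degenerate.

(c) Take $d_1\le d_2$ and a solution $(\tau,\xi_1)$ of \eqref{eq:null} at the generic point of $H$. We have $\tau\ne1$, since $\pi_1^\infty(1)=\det G|_E$. The vector $\xi'=G_{22}^{-1}G_{21}\xi_1$ is non-zero by Lemma \ref{lem:pencil}(b). For $\rho\in\C^*$ put
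\[
A_3=1,\qquad A_1+A_3=1/\rho,\qquad A_2+A_3=\tau\rho,\qquad \xi_2=\rho\,\xi' .
\]
Then $U=\tau-1\neq0$. Moreover $A\notin L_2$, and the full family has $c_1=c_3=0$, so $A\in\Omega$. Equations \eqref{eq:two} hold, and $G(\xi')=G(\xi_1,\xi')=\tau G(\xi_1)=0$. Thus \eqref{eq:crit} holds for every $\rho$.

The left side of \eqref{eq:dh} is $(\tau-1)(M(\xi_1)+\rho M(\xi'))$ plus a Laurent polynomial in $\rho$ that does not involve $M$. The equation of $H$ does not involve $M$ either, so $M$ is generic. The sum therefore has at least two terms, and it has a root $\rho\in\C^*$.
\end{proof}

\subsection{The determinant curve}

\begin{lemma}\label{lem:curve}
Consider a family with all $a_i\geq1$. Let $z$ be a generic point of $K$, or of an irreducible hypersurface that meets $K^\circ$. Then
\[
\omega(z)\ge\kappa(a_1,a_2,a_3).
\]
Equality holds if and only if $\det Q_0\ne0$, each $\pi_i$ has degree $b_i$ and simple roots, and $Z$ is smooth over $\Omega$.
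\end{lemma}

\begin{proof}
The point $z$ avoids the exceptional sets of Lemmas \ref{lem:pencil} and \ref{lem:sing}. Number the chains so that $c=c_1$. Let $f(A)$ be the determinant of $q_A$ in the coordinates $(h,\zeta)$, or in the coordinates $\zeta$ for the family at infinity. By \eqref{eq:web} it is, up to a constant, the polynomial of degree $a$ given by
\begin{equation}\label{eq:f}
f=\prod_iA_i^{\,a-2a_i}\,\det\Big(Q_0-\sum_is_iQ_i\Big).
\end{equation}
If $c>0$, the corank along $L_1$ is $c$. Hence $g=f/(A_2+A_3)^c$ is a polynomial of degree $b$, and
\[
\omega=\omega_\Omega+[c\text{ odd}],
\]
where $\omega_\Omega$ is the Euler characteristic of the odd locus in $\Omega$. By Lemmas \ref{lem:local} and \ref{lem:sing}, $g$ is reduced on $\Omega$.

\emph{The coordinate points.} The conic $U=0$ contains the coordinate points $P_1,P_2,P_3$. Near $P_1$ write $A=(1,u,w-u)$, and give $u,w$ the weights $1,2$. The substitution $w=\tau u^2$ gives
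\[
U=u^2(\tau-1+\tau u),\qquad s_1=1-\tau+O(u),\qquad s_2,s_3=O(u).
\]
The same holds at $P_2$ and $P_3$ after permuting the indices. From \eqref{eq:f} we get, at $P_i$,
\begin{equation}\label{eq:initial}
g=\pm u^{2b_i}\pi_i(w/u^2)+\text{terms of weight greater than }2b_i .
\end{equation}

We use the following standard bound. If a reduced germ has weighted order at least $2\beta$, with $\beta\geq1$, then
\begin{equation}\label{eq:milnor}
\mu-1\ge(2\beta-1)(\beta-1)-1=2\beta^2-3\beta .
\end{equation}
Equality holds exactly when its part of weight $2\beta$ is non-zero and reduced. For $\beta=1$ this is immediate. For $\beta\geq2$ it is the weighted B\'ezout inequality for the two partial derivatives, whose orders are at least $2\beta-1$ and $2\beta-2$. The leading part of \eqref{eq:initial} is reduced exactly when $\pi_i$ has degree $b_i$ and simple roots.

\emph{The removed line.} Suppose $c>0$, so that $b=2b_1$. If $\pi_1(0)\neq0$, the restriction of $g$ to $w=0$ has all its $b$ zeros at $P_1$. The curve $g=0$ then misses $L_1$. If $\pi_1(0)=0$, this restriction vanishes to order greater than $b$, so $g=wg'$. Since $\pi_1'(0)\neq0$, the restriction of $g'$ has exactly $b-2$ of its $b-1$ zeros at $P_1$. The curve then contains $L_1$ with multiplicity one, and has exactly one singular point on it, a node. In both cases
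\begin{equation}\label{eq:line}
\sum_{p\in L_1}\mu_p(g)-\chi(\{g=0\}\cap L_1)=0 .
\end{equation}

\emph{The global count.} Let $C$ be the curve defined by $g$ after removing any factors of $U$, and let $\delta$ be its degree. It is reduced, so $\chi(C)=\delta(3-\delta)+\sum_p\mu_p(C)$. We remove the points outside $\Omega$, use \eqref{eq:line}, and apply \eqref{eq:local} at the singular points in $\Omega$. The result is
\begin{equation}\label{eq:global}
\omega_\Omega=\delta(3-\delta)+\sum_{p\in C\cap\{U=0\}}\big(\mu_p(C)-1\big)+\mu(Z),
\end{equation}
where $\mu(Z)\geq0$ is the total Milnor number of $Z$ over $\Omega$.

\emph{The case $\det Q_0\neq0$.} On the conic, away from the $P_i$, all $A_i$ are non-zero and all $s_i$ vanish. By \eqref{eq:f}, $C$ meets the conic only at the $P_i$, and $\delta=b$. Equations \eqref{eq:milnor} and \eqref{eq:global} give
\[
\omega_\Omega\ge b(3-b)+\sum_i(2b_i^2-3b_i)=\lambda(b_1,b_2,b_3),
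\]
with the stated conditions for equality.

\emph{The case $\det Q_0=0$.} Now $z$ is a generic point of this irreducible hypersurface, so $\ker Q_0=\C v$. The numbers $Q_i(v)$ are non-zero. One example suffices to show this: take $M=0$ and a real positive semi-definite $G$ whose kernel is spanned by a vector $v\in W$ with three non-zero blocks.

The part of the determinant in \eqref{eq:f} that is linear in the $s_i$ is a non-zero multiple of
\[
\sum_is_iQ_i(v)=\frac{U}{A_1A_2A_3}\sum_iA_iQ_i(v).
\]
So $U$ divides $g$ exactly once, and $\delta=b-2$. At $P_i$ the equation of $C$ has weighted order at least $2(b_i-1)$. It therefore meets the conic there with at least this multiplicity. This accounts for all but at most two of the $2(b-2)$ intersections.

By \eqref{eq:milnor}, a point $P_i$ with $b_i\ge2$ contributes at least $2b_i^2-7b_i+5$ to \eqref{eq:global}. This expression vanishes for $b_i=1$. There are at most two other intersection points, and each contributes at least $-1$. Hence
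\[
\omega_\Omega\ge(b-2)(5-b)+\sum_i(2b_i^2-7b_i+5)-2=\lambda(b_1,b_2,b_3)+3 ,
\]
and the inequality of the lemma is strict.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For generic $z$, the conditions for equality in Lemma \ref{lem:curve} hold by Lemmas \ref{lem:pencil} and \ref{lem:sing}. So $\omega=\kappa$ for every family with all $a_i\geq1$. The remaining families are those at infinity with some $d_i=0$, say $d_3=0$. They have $b_1=b_2$, $b_3=0$ and $c=|d_1-d_2|$. By Proposition \ref{prop:exact}, $\omega^\infty=[c\text{ odd}]=\kappa$ for these families at every $z$. Equations \eqref{eq:exact}, \eqref{eq:prod} and \eqref{eq:sectors} now give \eqref{eq:count} and \eqref{eq:total}.

Both $\nabla$ and the union of (i)--(vi) are closed and of pure codimension one. It remains to show that they contain the same irreducible hypersurfaces $H$. By Proposition \ref{prop:F}(a), $H\subset\nabla$ exactly when some $r_S$ drops at the generic point of $H$. The hypersurfaces \eqref{eq:oneloop} belong to both sets, by Section \ref{sec:one}.

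Any other $H$ meets $K^\circ$, and no factorised sector drops on it. By \eqref{eq:exact} and Lemma \ref{lem:curve}, $H\subset\nabla$ exactly when, at its generic point, some family with all $a_i\ge1$ has one of the following properties.
\begin{enumerate}
\item Either $\det Q_0$ or a leading coefficient \eqref{eq:lead} vanishes. Together with \eqref{eq:oneloop}, this gives exactly the loci (i) and (iii).
\item Some $\Disc\pi_i$ vanishes. This gives exactly (iv), and (v) for the sectors with all $d_i\ge1$.
\item $Z$ is singular over $\Omega$. By Lemma \ref{lem:sing}(a), this happens only on listed loci. By Lemma \ref{lem:sing}(b) and (c), it does happen on (ii), on (vi), and on the remaining components of (v).
\end{enumerate}
This proves the theorem. \qed

\section{Special kinematics}\label{sec:special}

Vanishing or equal masses, vertices without legs and four-dimensional external momenta all restrict $z$ to a subvariety $K'\subset K$. Equations \eqref{eq:exact} and \eqref{eq:prod} remain exact on $K'$. They reduce the computation of $r$ to a problem in two variables, whatever the number of propagators.

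The list in Theorem \ref{thm:main} cannot simply be restricted to $K'$, because some of its equations may vanish identically there. The next theorem shows that it is enough to replace each such equation by its first non-vanishing Taylor term. Its proof adapts the pencil argument for multiplicities of dual varieties \cite{Dimca}.

\begin{theorem}\label{thm:special}
Let $K'\subset K$ be an irreducible subvariety. Suppose that $r(z)$, at a point $z\in K'$, is smaller than the generic value of $r$ on $K'$. Then some component of the loci (i)--(vi) has larger multiplicity at $z$ than at the generic point of $K'$.
\end{theorem}

\begin{proof}
For each component $H$ of $\nabla$, let $P_H$ be its equation and let $\delta_H>0$ be the drop of $r$ at its generic point. The polynomial $P=\prod_HP_H^{\delta_H}$ is homogeneous. Put
\[
Y=\PP^{N-1}\setminus\{U\textstyle\prod_e\alpha_e=0\},\qquad Y_z=Y\cap\{F_z=0\},\qquad r'_v(z)=(-1)^{N-2}\chi(Y_v\setminus Y_z).
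\]
We claim that for any $z$, and for $v$ generic relative to $z$,
\begin{equation}\label{eq:mult}
r(z)+r'_v(z)+\mult_zP=\deg P .
\end{equation}
The function $-F_z/F_v$ on $Y\setminus Y_v$ has the fibre $Y_{z+\epsilon v}\setminus(Y_z\cap Y_v)$ over $\epsilon\in\C$. With $\theta=(-1)^{N-1}$, the Euler characteristic of this fibre is
\[
\chi(Y)-\theta\,r(z+\epsilon v)-\chi(Y_v)-\theta\,r'_v(z).
\]
For $\epsilon\ne0$ the line $z+\epsilon v$ meets $\nabla$ transversally at generic points. The drops of $r$ at these points add up to $\deg P-\mult_zP$. The integral of $r(z+\epsilon v)$ over $\C$ with respect to Euler characteristic is therefore $r(z)-\deg P+\mult_zP$. The integral of the Euler characteristic of the fibre is $\chi(Y)-\chi(Y_v)$. This gives \eqref{eq:mult}.

Choose generic points $z_t\in K'$, $t=1,2,\dots$, tending to $z$, and choose $v$ generic for $z$ and for all the $z_t$. By Bertini's theorem, $Y_v$ is a smooth very affine variety. By Huh's theorem \cite{Huh}, $r'_v(z)$ is the number of critical points on $Y_v\setminus Y_z$ of a generic degree-zero product of powers of the $\alpha_e$, $U$ and $F_z$. These critical points are non-degenerate, so they persist when $z$ is moved slightly. Hence $r'_v(z)\le r'_v(z_t)$ for large $t$. Since $r(z)<r(z_t)$, equation \eqref{eq:mult} gives $\mult_zP>\mult_{z_t}P$.
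\end{proof}

\section{Sunset and parachute integrals}\label{sec:sun}

For the sunset, $(N_1,N_2,N_3)=(1,1,1)$. The space $W$ is one-dimensional, with $Q_0=p^2$ and $Q_i=-m_i^2$. Theorem \ref{thm:main} gives $r^\gen=3+4=7$ and the loci
\[
m_i^2=0,\qquad p^2=0,\qquad -p^2=(m_1\pm m_2\pm m_3)^2 .
\]
The last are the threshold and pseudo-thresholds obtained in \cite{PS}, written in Euclidean signature.

For the parachute, $(N_1,N_2,N_3)=(2,1,1)$. Shift the loop momenta so that the two single edges have $y_e=0$. Let the edges of the first chain have shifts $p_1,p_2$ and masses $m_1,m_2$, and put $s=(p_1-p_2)^2$. In the top sector $W\cong V_1$ is two-dimensional and $R=h\,M(x_1)$. The discriminant of a pencil of binary quadratic forms is proportional to their resultant. Evaluating $Q_1$ at the two zeros of $R$ gives
\[
\Disc\pi_1\propto s\Big[s(p_1^2+m_1^2)(p_2^2+m_2^2)-(p_2^2+m_2^2-p_1^2-m_1^2)(p_2^2m_1^2-p_1^2m_2^2)\Big].
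\]
The bracket is the component found in \cite{BP} and missed by the principal Landau determinant \cite[Eq.~(3.18)]{FMT}. It is the first member of the infinite family (iv).

For a sector with $n_3=1$, equation \eqref{eq:count} simplifies to
\begin{equation}\label{eq:planar}
r_S^\gen=4\min(n_1,n_2).
\end{equation}
The graphs $(2,1,1)$, $(3,1,1)$ and $(2,2,1)$ therefore have $7+12=19$, $15+28=43$ and $15+40=55$ master integrals. These agree with the values computed in \cite[Table 1]{FMT}.

\section{Double box integral}\label{sec:db}

The double box has $(N_1,N_2,N_3)=(3,3,1)$. With a leg at each of its six vertices, equations \eqref{eq:total} and \eqref{eq:planar} give
\[
r^\gen=63+4(49+16+1)=327 .
\]
Its singularities are the loci (i)--(v). The family (vi) first appears for the non-planar graph $(3,3,2)$.

Only the top sector contributes to (v). Let $p_1,p_2$ enter along the first chain and $p_3,p_4$ along the second. The $G_{ij}$ are the $2\times2$ blocks of their Gram matrix. By \eqref{eq:angles}, the singularity is
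\begin{equation}\label{eq:iso}
(\operatorname{tr}X)^2=4\det X,\qquad X=G_{11}^{-1}G_{12}G_{22}^{-1}G_{21}.
\end{equation}
For real Euclidean momenta, the eigenvalues of $X$ are the squared cosines of the principal angles between the planes $\langle p_1,p_2\rangle$ and $\langle p_3,p_4\rangle$. Equation \eqref{eq:iso} says that the two angles are equal. This can happen for five linearly independent real momenta, for which no Gram determinant vanishes. Thus \eqref{eq:iso} is a mass-independent singularity that is not a union of Gram loci, unlike the second-type singularities listed in \cite{PS}. For positive masses the integral \eqref{eq:I} is analytic at these Euclidean points, so there the singularity lies on other sheets.

When $p_1,\dots,p_4$ are light-like, the two diagonal entries of $X$ are equal, and \eqref{eq:iso} reduces to
\[
(p_1\cdot p_3)(p_1\cdot p_4)(p_2\cdot p_3)(p_2\cdot p_4)=0 .
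\]
For massless legs this singularity therefore looks like a product of ordinary two-particle invariants.

\section{Summary and discussion}\label{sec:sum}

We have determined the branch locus and the number of master integrals of every two-loop graph with unrestricted kinematics. The singularities come from one-loop determinants and from two determinant curves in each sector. Singular points of the family of quadrics give the loci (ii) and (vi), and the planar cases of (v). Degenerations of the curves along the conic $U=0$ give the Gram loci and the other discriminants of pencils.

The results have three limitations. First, the statement that every component is a branch locus holds for very general $D$ and $\nu$. At special values, or at a fixed order in the dimensional regulator, some components may be absent. Second, for special kinematics Theorem \ref{thm:special} gives only an upper bound, and each candidate must still be tested with \eqref{eq:exact} and \eqref{eq:prod}. Third, we have not determined the sheets on which each singularity appears.

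The proofs of Proposition \ref{prop:F} and of the identity \eqref{eq:mult} use only that the masses are independent variables, and so apply at any loop order. The step that is special to two loops is the reduction to plane curves. At three loops the base of the family of quadrics has dimension up to five, and its degenerations remain to be classified.

\appendix
\section{Appendix: Proof of Proposition \ref{prop:F}}\label{app}

The exponent $F/U$ is linear in $z$, so \eqref{eq:I} is a Fourier--Laplace transform. We use this in the way that Gelfand, Kapranov and Zelevinsky did for $A$-hypergeometric integrals \cite{GKZ}. We need the following facts.
\begin{itemize}
\item Extension by zero along an affine locally closed embedding preserves perverse sheaves \cite[Cor.~4.1.3]{BBD}.
\item Let $\mathcal P$ be a perverse sheaf on $K^*$ that is monodromic, that is, locally constant on $\C^*$-orbits. Its Fourier--Sato transform $\widehat{\mathcal P}$ has the stalks $R\Gamma_c(\{\operatorname{Re}\langle\cdot,z\rangle\le0\},\mathcal P)$, and $\widehat{\mathcal P}[\dim K]$ is perverse \cite{Bry,KS}.
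\item The Fourier transform of a monodromic regular holonomic $\mathcal D$-module is regular holonomic. It corresponds to the Fourier--Sato transform under the Riemann--Hilbert correspondence \cite{Bry}.
\end{itemize}

Let $T$ be either $\{\alpha\in\C^S:U\neq0\}$ or $\{\alpha\in(\C^*)^N:U\ne0\}$. It is a smooth affine variety with a free $\C^*$-action. Define $\varphi:T\to K^*$ by $\langle\varphi(\alpha),z\rangle=F_z/U$. This map is homogeneous of degree one. The coordinate of $\varphi(\alpha)$ dual to $M_e$ is $\alpha_e$, so $\varphi$ is a locally closed embedding. For a rank-one local system $\mathcal L$ on $T$, the sheaf $\mathcal P=\varphi_!\mathcal L[\dim T]$ is therefore perverse and monodromic.

We have $\chi(T)=0$. The set $\{\operatorname{Re}F/U>0\}$ is the product of an open half-plane with $\{F/U=1\}$, and the latter is isomorphic to $(T/\C^*)\setminus\{F=0\}$. Consequently
\begin{equation}\label{eq:stalk}
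\chi(\widehat{\mathcal P}_z)=(-1)^{\dim T-1}\chi\big((T/\C^*)\setminus\{F_z=0\}\big).
\end{equation}
This is $r_S(z)$ for the first choice of $T$ and $r(z)$ for the second.

\emph{Proof of (a).} Take the first choice of $T$. At a generic point of a hypersurface, $r_S^\gen-r_S(z)$ is the Euler characteristic of the vanishing cycles of $\widehat{\mathcal P}$ on a transverse disc. By perversity they lie in one degree, and the difference equals their dimension. It is therefore non-negative.

\emph{Proof of (b).} Take the second choice of $T$, and let $\mathcal L$ be the local system of $\alpha^\nu U^{-D/2}$. Assume that $1$, $D$ and the $\nu_e$ are linearly independent over $\mathbb Q$. Resolve the closure of $\varphi(T)$ in $K^*$ so that the complement of $T$ has normal crossings. The $\alpha_e$ and $U$ are regular on this resolution. Since $\varphi(T)$ is closed in $\{U\prod\alpha_e\neq0\}$, at least one of them vanishes on each boundary divisor. So $\mathcal L$ has non-trivial monodromy around each such divisor. It follows that $\varphi_!\mathcal L=R\varphi_*\mathcal L$. Thus $\mathcal P$ is an intermediate extension, and it is simple.

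The Fourier transform $\mathcal M$ of the corresponding $\mathcal D$-module is then simple and regular holonomic. Explicitly, $\mathcal M$ consists of the forms
\[
g(\alpha,z)\,\alpha^\nu U^{-D/2}e^{-F/U}d^N\alpha,\qquad g\in\mathcal O(T)[z],
\]
modulo exact forms. Consider $z$ near a real point with $G$ positive definite and all $m_e^2>0$. The integral of each form over $\R_+^N$ converges for large $\operatorname{Re}\nu_e$ and continues meromorphically in $(\nu,D)$. The integrals of exact forms vanish \cite{Speer,BBKP}. For very general exponents, integration therefore defines a local solution of $\mathcal M$.

This solution is non-zero. Indeed, $I$ is positive for real exponents in the domain of convergence, and so it is non-zero for very general exponents. In particular the integrand of $I$ is a non-zero element of the simple module $\mathcal M$, and it generates $\mathcal M$. A solution of $\mathcal M$ is thus determined by its value on this element.

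A simple regular holonomic module of positive rank is the minimal extension of an irreducible local system. By \eqref{eq:stalk}, the rank is $r^\gen$. Irreducibility shows that the branches of $I$ span the whole solution space.

At a generic point of a hypersurface $H$, the stalk of a minimal extension is the space of invariants of the local monodromy. By \eqref{eq:stalk}, this monodromy is non-trivial exactly when $H\subset\nabla$. In that case it moves some branch of $I$, because the branches span. Finally, a local system extends across sets of codimension at least two and across hypersurfaces with trivial monodromy. Hence $\mathcal M$ is a flat connection on $K\setminus\nabla$, and $I$ continues along every path there. \qed

\end{document}
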